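\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\rw}{\mathsf{r}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\Ob}{\mathsf{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\large\bf EXCLUDED MINORS FOR RAY-NONSINGULAR MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the square complex matrices which stay nonsingular however the moduli of their nonzero entries are changed. Apart from a real obstruction familiar from the theory of sign patterns, singularity is always caused by one of four explicit types of matching minor, of order at most three. No genericity is assumed, so the result also characterises the sign-nonsingular complex sign patterns. The proof rests on the geometry of circles in a pencil of null vectors.
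\end{abstract}

\section{Introduction}
\subsection{The main result}

A \emph{pattern} of order $n\ge 1$ is a bipartite multigraph $G$ on $n$ rows and $n$ columns in which each edge $e$, with row $\rw(e)$ and column $\cl(e)$, carries a complex number $a_e$ of modulus one, its \emph{phase}. Let $E$ be the set of edges. For weights $w\in\R_{>0}^E$ define
\begin{align}\label{DefF}
A(w)_{vp}=\sum_{\rw(e)=v,\ \cl(e)=p}w_ea_e,\qquad F(w)=\det A(w)=\sum_M\tau(M)w^M.
\end{align}
The last sum is over the perfect matchings of $G$, with $w^M=\prod_{e\in M}w_e$ and $\tau(M)=\operatorname{sgn}(M)\prod_{e\in M}a_e$. We call the numbers $\tau(M)$ the \emph{terms} of $G$. A \emph{zero} of $G$ is a point $w\in\R_{>0}^E$ with $F(w)=0$. The pattern is \emph{ray-nonsingular} if it has no zero, and \emph{singular} otherwise.

If $G$ has no parallel edges, the matrices $A(w)$ are exactly those with prescribed zero entries and prescribed arguments of the other entries. This is the setting of \cite{MOTV}. Parallel edges let an entry range over a sector. In particular we cover the \emph{complex sign patterns} of \cite{EHL}, which prescribe the signs of the real and imaginary parts of each entry. We display a pattern as a matrix and separate the phases of parallel edges by $\oplus$.

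To \emph{scale} a vertex is to multiply the phases of its edges by a common number of modulus one. Two patterns are \emph{equivalent} if they differ by scalings and by permutations of the rows and of the columns. Write $N(C)$ for the set of neighbours of a set of vertices $C$. A pattern is \emph{fully indecomposable} if it has a perfect matching and $|N(C)|>|C|$ for each nonempty proper set $C$ of columns. Equivalently, it is connected and each edge lies in a perfect matching, see \cite{LovaszPlummer}. Without a perfect matching $F$ vanishes identically. With one, $A(w)$ can be put in block triangular form with fully indecomposable diagonal blocks. Hence it is enough to study fully indecomposable patterns.

A \emph{minor} of $G$ is a pattern obtained by a sequence of the following operations:
\begin{itemize}
\item Delete an edge.
\item Delete a connected component which consists of a single edge.
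\item \emph{Bicontract} a vertex $v$ which has exactly two edges $e,f$, with distinct other ends $p,p'$. That is, delete $v$, multiply the remaining phases at $p$ by $a_f$ and those at $p'$ by $-a_e$, and identify $p$ with $p'$.
\end{itemize}
We say that complex numbers \emph{surround the origin} if $0$ is an interior point of their convex hull. An \emph{obstruction} is a pattern equivalent to one of
\begin{gather*}
\Ob_1=\begin{pmatrix}a\oplus b\oplus c\end{pmatrix},\qquad
\Ob_2=\begin{pmatrix}1\oplus(-1)\oplus\omega\oplus(-\omega)\end{pmatrix},\\
\Ob_3=\begin{pmatrix}1&1\oplus\omega\\ 1\oplus\overline{\omega}&1\end{pmatrix},\qquad
\Ob_4=\begin{pmatrix}1&1&\omega\\1&1&1\\ \overline{\omega}&1&1\end{pmatrix},
\end{gather*}
where $a,b,c$ surround the origin and $\omega$ is not real. Finally, a nonempty set $C$ of columns is \emph{balanced} if, after scaling, all edges at $C$ have phase $\pm1$ and each row in $N(C)$ is joined to $C$ by edges of both signs.

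\begin{thm}\label{MainResult}
A fully indecomposable pattern is ray-nonsingular if and only if it has no balanced set of columns and none of its minors is an obstruction.
\end{thm}

To our knowledge, no structural characterisation of ray-nonsingularity for arbitrary order and arbitrary zero entries has appeared before. We review the earlier results in Section \ref{History}. None of the four types of obstruction can be omitted, see Section \ref{SignSection}, and neither can the balanced sets.

A zero $w$ is \emph{regular} if the differential of $F:\R^E\to\C$ at $w$ is onto. The theorem splits into the following two statements, proved in Sections \ref{ProofMinor} and \ref{ProofReal} respectively. The first one takes most of the work.

\begin{prop}\label{PropMinor}
A pattern has a regular zero if and only if one of its minors is an obstruction.
\end{prop}

\begin{prop}\label{PropReal}
A pattern with a balanced set of columns is singular. A fully indecomposable singular pattern with no regular zero has a balanced set of columns.
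\end{prop}

For complex sign patterns the list of obstructions becomes finite.

\begin{cor}\label{CorSign}
A fully indecomposable complex sign pattern is sign-nonsingular, meaning that it has no zero, if and only if it has no balanced set of columns and no minor equivalent to $\Ob_2$, $\Ob_3$ or $\Ob_4$ with $\omega=\ii$.
\end{cor}

\subsection{Comparison with the real case}

When all phases are $\pm1$, the condition $F=0$ is one real equation. A pattern with a perfect matching is then singular exactly when it has two terms of opposite sign, see \cite{BrualdiShader}. For complex phases there are two equations, so one may expect singularity to be caused by three terms which surround the origin, as in $\Ob_1$. Two things go wrong with this guess.

First, two equations can be solved transversally even though no minor of type $\Ob_1$ exists. This always happens for singular complex sign patterns with a regular zero, since three fourth roots of unity never surround the origin. The patterns $\Ob_2,\Ob_3,\Ob_4$ account for all such cases.

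Second, singularity does not pass from a minor to the whole pattern: $(1\oplus(-1))$ is singular, while $(1\oplus(-1)\oplus\ii)$ is not. This is why Proposition \ref{PropMinor} concerns regular zeros. One might hope that only patterns equivalent to real ones can be singular without a regular zero, but this is false as well. For
\[
\begin{pmatrix}1\oplus(-1)&1&0\\1&\ii&1\\0&1&1\oplus(-1)\end{pmatrix}
\qquad\text{we have}\qquad F=\ii\gamma PQ-bP-b'Q,
\]
where $P,Q\in\R$ are the two corner entries on the diagonal and $\gamma,b,b'>0$. The zeros are given by $P=Q=0$, and there the differential is real. The first and third columns form a balanced set.

\subsection{Some history and related work}\label{History}

Sign-nonsingular real matrices arose in qualitative economics \cite{BassettMaybeeQuirk} and are closely tied to P\'olya's permanent problem, see \cite{BrualdiShader}. Little \cite{Little} proved that a bipartite graph admits a sign-nonsingular signing exactly when it does not have $K_{3,3}$ as what is now called a matching minor. The structure of these graphs was determined by Robertson, Seymour and Thomas \cite{RST} and by McCuaig \cite{McCuaig}. Our minors are matching minors in this sense, with the phases carried along.

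Ray-nonsingularity was introduced by McDonald, Olesky, Tsatsomeros and van den Driessche \cite{MOTV}, whose paper is the closest to ours. They showed that a pattern is ray-nonsingular if $0$ is not in the relative interior of the convex hull of its terms. They also gave a necessary condition in terms of isolated sets of transversals. Our use of minors to produce zeros is in the spirit of that condition. The sufficient condition is not necessary in general, although Goucha and Gouveia \cite{GouchaGouveia} proved that it is for $3\times3$ matrices without zero entries. Complex sign patterns were introduced by Eschenbach, Hall and Li \cite{EHL}. The characterisation of nonsingular patterns of both kinds is recorded as an open problem in \cite{HallLi}.

Further work has dealt with special classes and with extremal questions. Cycle chain matrices are treated in \cite{LiuShan}, and the set of values of the determinant is studied in \cite{ShaoShan}. By \cite{LMST} and \cite{LMS}, a ray-nonsingular matrix of order at least five has a zero entry. Those two papers test singularity by looking for column phases which balance every row, and we take the same point of view. Balanced sets are the classical certificate that a rectangular sign pattern allows dependent columns \cite{BrualdiShader}.

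As explained in \cite{GouchaGouveia}, the singular phase matrices form the coamoeba of the determinantal hypersurface. Theorem \ref{MainResult} describes this set exactly in every order, including its boundary points. The corresponding problem for the amoeba, where the moduli are prescribed and the phases are free, was solved by Camion and Hoffman \cite{CamionHoffman}. We do not consider algorithmic questions here.

\section{The differential in terms of null vectors}\label{Prelim}

We call complex numbers \emph{collinear} if they lie on one line through the origin, and we write $E(v)$ for the set of edges at a vertex $v$.

The derivative $\partial_eF=\partial F/\partial w_e$ is $a_e$ times the cofactor of $A(w)$ in position $(\rw(e),\cl(e))$. Suppose that $A=A(w)$ has rank $n-1$, which holds at every zero with nonzero differential. Then the matrix of cofactors is $yx^{T}$, where $x$ and $y$ span the right and left kernels of $A$. We put
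\begin{align}\label{DefT}
t_e=w_e\,\partial_eF(w)=w_e\,a_e\,y_{\rw(e)}\,x_{\cl(e)}.
\end{align}
The following facts are immediate and will be used repeatedly.
\begin{itemize}
\item At every vertex $v$ we have $\sum_{e\in E(v)}t_e=0$.
\item If $y_v\neq0$, then the rows of $A$ other than $v$ are linearly independent.
\item The zero is regular if and only if the $t_e$ are not collinear. In that case the zeros near $w$ form a manifold of codimension two. In the coordinates $\log w_e$ its tangent space is $\{\delta\in\R^E:\sum_et_e\delta_e=0\}$.
\end{itemize}
We also recall that if $C,C'$ are disjoint cycles which alternate with respect to a perfect matching $M$, then
\begin{align}\label{Square}
\tau(M\triangle C\triangle C')\,\tau(M)=\tau(M\triangle C)\,\tau(M\triangle C').
\end{align}

\begin{lem}\label{LemPersist}
If a minor of $G$ has a regular zero, then so does $G$. Every obstruction has a regular zero.
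\end{lem}

\begin{proof}
A regular zero of $G-e$ is a regular zero of the polynomial $F$ with $w_e=0$. By the implicit function theorem there are regular zeros with $w_e$ small and positive. Deleting a component with a single edge $e$ divides $F$ by $\pm w_ea_e$.

Suppose that $G'$ is obtained by bicontracting a row $v$, the case of a column being the same. Replace column $p$ of $A(w)$ by $w_fa_f$ times itself minus $w_ea_e$ times column $p'$, and expand along row $v$. This gives $F_G(w)=\pm F_{G'}(w')$, where $w'$ is obtained by multiplying the remaining weights at $p$ by $w_f$ and those at $p'$ by $w_e$. The map $w\mapsto w'$ is a surjective submersion between the positive orthants, so regular zeros correspond. Note also that the terms of $G$ and $G'$ agree up to a common sign.

For $\Ob_1$ and $\Ob_2$ the second claim is clear. In $\Ob_3$ give weight $1$ to the off-diagonal edges and weight $|1+\omega|$ to the diagonal ones. This is a zero. The derivative in a diagonal weight is real and nonzero, and the derivative in the weight of the edge $\omega$ is $-(1+\omega)$. In $\Ob_4$ give weight $1$ to the off-diagonal edges and weight $s$ to the diagonal ones. Then $F=s^3-3s+2\re\omega$, which has a root $s\in(1,2)$. There the derivative in a diagonal weight is $s^2-1>0$, and the derivative in the weight of the $(1,2)$ entry is $\overline{\omega}-s$.
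\end{proof}

\section{Singular patterns}

\subsection{Proof of Proposition \ref{PropMinor}}\label{ProofMinor}

Lemma \ref{LemPersist} gives one implication. For the other, we assume throughout this subsection that
\begin{center}
\emph{$G$ has a regular zero, and no minor of $G$ with fewer edges has one,}
\end{center}
and we prove that $G$ is an obstruction. This assumption is symmetric in rows and columns.

The polynomial $F$ is the product of the determinants of the diagonal blocks, and a regular zero of the product is a regular zero of one factor. Each block is a minor, so $G$ is fully indecomposable. If $n=1$, the phases form a minimal set surrounding the origin. Such a set is a triple or two pairs of opposite points \cite{Davis}, so $G$ is of type $\Ob_1$ or $\Ob_2$. From now on $n\ge2$. Every vertex then has at least two neighbours. Since no vertex can be bicontracted, every degree is at least three.

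We first vary the weights in a single row.

\begin{lem}\label{LemOneRow}
Every vertex of $G$ has degree three. At every regular zero the vectors $x$ and $y$ have no zero entries, and the three numbers $t_e$ at each vertex surround the origin.
\end{lem}

\begin{proof}
Fix a regular zero $w$ and a row $v$. The numbers $\gamma_e=\partial_eF(w)$, $e\in E(v)$, do not depend on the weights at $v$. Consider the cone
\[
K=\Big\{u\in\R_{\ge0}^{E(v)}:\ \sum_eu_e\gamma_e=0\Big\}.
\]
For $u\in K$, let $w^u$ be $w$ with the weights at $v$ replaced by $u$, and let $T(u)=\big(w^u_e\,\partial_eF(w^u)\big)_{e\in E}$. Then $F(w^u)=0$ and $T$ is linear in $u$. If $u$ has a zero entry, then $w^u$ is a zero of a smaller minor, so the entries of $T(u)$ are collinear.

Write the restriction of $w$ to $E(v)$ as a sum of vectors $\kappa$ on extreme rays of $K$. The support of each $\kappa$ is one edge with $\gamma_e=0$, or two edges whose $\gamma_e$ point in opposite directions, or three edges whose $\gamma_e$ surround the origin. There are two cases.

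(a) Some $\kappa$ has a support of size three. Then the entries of $T(\kappa)$ are not collinear, so this support is all of $E(v)$.

(b) All supports have size at most two. Then $T(\kappa)=\alpha_\kappa p_\kappa$ with $\alpha_\kappa\in\C$ and $p_\kappa\in\R^E$. Consider only those $\kappa$ with $T(\kappa)\ne0$. The entries of $\sum_\kappa T(\kappa)$ are not collinear, so the $\alpha_\kappa$ are not all collinear and the $p_\kappa$ are not all proportional. Hence there are $\kappa,\kappa'$ such that $\alpha_\kappa,\alpha_{\kappa'}$ are not collinear and $p_\kappa,p_{\kappa'}$ are not proportional. Indeed, take a pair with non-proportional $p$. If their $\alpha$ are collinear, a third vector with $\alpha$ off that line can replace one of the two. The entries of $T(\kappa+\kappa')$ are not collinear, so the supports of $\kappa$ and $\kappa'$ cover $E(v)$. As $|E(v)|\ge3$, one of them has size two.

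In both cases some $\gamma_e$ is nonzero, so $y_v\neq0$. Thus $y$ has no zero entries, and by symmetry neither has $x$. Therefore all $\gamma_e$ are nonzero. In case (b) the supports of $\kappa$ and $\kappa'$ then both have size two, and the $\gamma_e$ on them lie on the distinct lines $\R\alpha_\kappa$ and $\R\alpha_{\kappa'}$. So at every row, in either case, the numbers $a_ex_{\cl(e)}$ are not collinear.

It remains to exclude case (b). Take any $\kappa$ in the decomposition. The rows other than $v$ are independent, so $A(w^\kappa)$ has rank $n-1$. Its right kernel is spanned by $x$. Let $y'$ span its left kernel. The entries of $T(\kappa)$ are collinear, so (\ref{DefT}) and the previous paragraph force $y'_{v'}=0$ for all $v'\neq v$. Hence row $v$ of $A(w^\kappa)$ vanishes. Summing over $\kappa$, row $v$ of $A(w)$ vanishes. Then $y$ is supported on $v$, which is impossible for $n\ge2$. So (a) holds at every row, and by symmetry at every column.
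\end{proof}

At a regular zero, the three numbers $t_e$ at a vertex are thus the sides of a nondegenerate triangle. We now vary two rows together. The next lemma says that their triangles have a pair of parallel sides, with equal heights over these sides.

\begin{lem}\label{LemTwoRows}
For every regular zero and any two rows $v\neq v'$ there is $\lambda\in\C$ such that $\im(\lambda t_e)$ takes each of the values $1,-1,0$ once on $E(v)$ and once on $E(v')$.
\end{lem}

\begin{proof}
Keep the weights in the other $n-2$ rows fixed. These rows are independent, so their common kernel $V$ has dimension two. Write $E(v)=\{e_1,e_2,e_3\}$ and define linear forms and Hermitian forms on $V$ by
\[
\ell_k(\xi)=a_{e_k}\xi_{\cl(e_k)},\qquad D_1=\im(\overline{\ell_2}\ell_3),\quad D_2=\im(\overline{\ell_3}\ell_1),\quad D_3=\im(\overline{\ell_1}\ell_2).
\]
We have $D_1\ell_1+D_2\ell_2+D_3\ell_3=0$. The numbers $\ell_k(\xi)$ surround the origin exactly when the $D_k(\xi)$ are nonzero and of one sign, and then this is the only real relation between them up to a factor. Order the edges so that all $D_k(x)>0$. Let $\Omega$ be the open subset of the sphere $\mathbb{P}(V)$ on which all $D_k$ are positive. Define $\ell'_k,D'_k,\Omega'$ in the same way for $v'$. Let $\Gamma$ be the component of $\Omega\cap\Omega'$ which contains $[x]$.

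\emph{Step 1. If $u\in\R_{\ge0}^3$ is nonzero, then $\sum_ku_k\ell_k$ does not vanish identically on $V$.} Otherwise, evaluating at $x$ shows that $u$ is proportional to the weights at $v$. Row $v$ of $A(w)$ then vanishes on $V$, so it is a combination of the $n-2$ fixed rows. This contradicts $y_{v'}\neq0$.

\emph{Step 2. The boundary $\partial\Gamma$ meets neither $\Omega$ nor $\Omega'$.} Suppose that $[\xi]\in\partial\Gamma\cap\Omega'$, so that $[\xi]\in\partial\Omega$. The convex hull of the $\ell_k(\xi)$ contains $0$, but not in its interior. So $\sum_ku_k\ell_k(\xi)=0$ for some nonzero $u\ge0$ which has a zero entry. Give row $v$ the weights $u$ and row $v'$ the weights $D'_k(\xi)$. The resulting matrix annihilates $\xi$. By Step 1 its rows other than $v'$ are independent, so the cofactors of row $v'$ form a nonzero multiple of $\xi$. The derivatives in the weights at $v'$ are therefore proportional to the $\ell'_k(\xi)$, which are not collinear. This is a regular zero of a smaller minor, a contradiction. The other case is symmetric.

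\emph{Step 3. At least two circles are common zero sets.} The zero set in $\mathbb{P}(V)$ of a nonzero Hermitian form is a circle, a point or empty. Two such forms with infinitely many common zeros are proportional. Call a circle \emph{common} if it is the zero set of some $D_k$ and of some $D'_l$. By Step 2, at each point of $\partial\Gamma$ some $D_k$ and some $D'_l$ vanish. So all but finitely many points of $\partial\Gamma$ lie on common circles.

Suppose that there is no common circle. Then $\Gamma$ is dense in the sphere and all $D_k$ are nonnegative. Since $\im(\overline{\ell_k}\ell_l)$ takes both signs when $\ell_k,\ell_l$ are independent, the $\ell_k$ are proportional, and hence so are the $D_k$.

Suppose that there is exactly one common circle, say the zero set of $D_3$. Then $\ell_1,\ell_2$ are independent and $\Gamma$ is dense in the disc $\{D_3>0\}$. On an arc of its boundary $\ell_2/\ell_1$ is positive. There $D_1\ell_1+D_2\ell_2=0$ with $D_1,D_2\ge0$, which forces $D_1=D_2=0$. Again the $D_k$ are proportional.

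In both cases the relation $\sum_kD_k\ell_k=0$ contradicts Step 1.

\emph{Step 4. Conclusion.} Two distinct common circles give $k\neq k'$ and $l\neq l'$ such that $D_k/D_{k'}$ is a constant multiple of $D'_l/D'_{l'}$. Consider the zeros near $w$ which differ from $w$ only in the rows $v,v'$. Each has a null vector $\xi\in V$ near $x$, and its weights at $v$ and $v'$ are proportional to the $D_k(\xi)$ and the $D'_l(\xi)$ respectively. So there are distinct $e,e'\in E(v)$ and distinct $f,f'\in E(v')$ such that $w_ew_{f'}/(w_{e'}w_f)$ is constant on these zeros. They form a manifold whose tangent space is the kernel of the surjection $\delta\mapsto\sum_gt_g\delta_g$, where $g$ runs over $E(v)\cup E(v')$. The functional $\delta_e-\delta_{e'}-\delta_f+\delta_{f'}$ vanishes on this kernel. Hence it equals $\im\big(\lambda\sum_gt_g\delta_g\big)$ for some $\lambda\in\C$.
\end{proof}

Comparing three rows at a time, we next show that $G$ has only two non-real terms.

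\begin{lem}\label{LemTwoTerms}
The edges of $G$ split into three perfect matchings $M_0,M_+,M_-$ such that, after scaling,
\[
\tau(M_0)=1,\qquad \im\tau(M_+)>0>\im\tau(M_-),
\]
and all other terms are real.
\end{lem}

\begin{proof}
It suffices to find the three matchings with $\tau(M_0)=1$ and all terms other than $\tau(M_\pm)$ real. Indeed, $\im F$ takes both signs near a regular zero, which gives the inequalities after possibly exchanging $M_+$ and $M_-$.

For each pair of rows there are finitely many ways to assign the values in Lemma \ref{LemTwoRows}, and each of them holds on a closed subset of the manifold of regular zeros. So there is a nonempty connected open subset $Z$ of this manifold on which one fixed assignment works for each pair. Let $e(v,v')\in E(v)$ and $e(v',v)\in E(v')$ be the edges with value $0$ for the pair $v,v'$.

Put $\beta_p=\arg x_p$. By Lemma \ref{LemOneRow}, any vector close to $x$ is a null vector at a nearby zero, because the weights can be adjusted row by row. Thus $\beta$ ranges over an open set as $w$ ranges over $Z$. If $E(v)=\{e,e',e''\}$, let
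\[
s_e=\big|\sin\big(\beta_{\cl(e')}-\beta_{\cl(e'')}+\arg(a_{e'}/a_{e''})\big)\big|.
\]
This is the sine of the angle opposite to the side $t_e$ in the triangle at $v$. By the law of sines, the height over $t_e$ is $H_v/s_e$, where $H_v$ does not depend on $e\in E(v)$.

\emph{Step 1. Three rows.} Take distinct rows $v_1,v_2,v_3$, with indices modulo $3$, and set $e_k=e(v_k,v_{k+1})$ and $f_k=e(v_k,v_{k-1})$. The sides $t_{e_k}$ and $t_{f_{k+1}}$ are parallel and have equal heights. Multiplying over $k$, we get on $Z$
\begin{align}\label{Cyclic}
\frac{t_{e_1}t_{e_2}t_{e_3}}{t_{f_1}t_{f_2}t_{f_3}}\in\R,\qquad s_{e_1}s_{e_2}s_{e_3}=s_{f_1}s_{f_2}s_{f_3}.
\end{align}
The entries of $y$ cancel in the first expression, so $\sum_k\beta_{\cl(e_k)}-\sum_k\beta_{\cl(f_k)}$ is constant modulo $\pi$. Hence the multisets $\{\cl(e_k)\}$ and $\{\cl(f_k)\}$ are equal. Moreover $\cl(e_k)\neq\cl(f_{k+1})$, as the triangle at a column has no parallel sides. This leaves the two cases below.

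The square of the second identity in (\ref{Cyclic}) extends analytically to all $\beta$. Comparing zero sets with multiplicity, the nonconstant factors on its two sides are equal in pairs. Equal factors involve the same two columns, with the same phase difference modulo $\pi$.

\emph{Case 1: $\cl(e_k)=\cl(f_k)$ for all $k$.} We claim that $e_k=f_k$ for all $k$. Cancel the factors of the rows where this holds, and suppose that $e_k\neq f_k$. Then $v_k$ has two edges to a column $p$ and one edge to a column $q\neq p$. The factors $s_{e_k},s_{f_k}$ are nonconstant, and they are different because $a_{e_k}/a_{f_k}$ is not real. So $s_{e_k}=s_{f_l}$ for some $l\neq k$ with $e_l\neq f_l$, and the neighbours of $v_l$ are also $p$ and $q$. As $G$ is cubic and connected this gives $n=2$, although we have three rows. The claim follows.

\emph{Case 2: $\cl(e_k)=\cl(f_{k-1})$ for all $k$.} Call this column $p_k$. Since $\cl(e_k)\ne\cl(f_{k+1})$, the columns $p_1,p_2,p_3$ are distinct. Let $g_k$ be the third edge at $v_k$ and let $q_k$ be its column. Then $s_{e_k}$ involves the columns $p_{k+1},q_k$, and $s_{f_k}$ involves $p_k,q_k$.

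Suppose that some $q_k$ is not among $p_1,p_2,p_3$. Then $s_{e_k}$ can only equal $s_{f_{k+1}}$, so $q_{k+1}=q_k$. Repeating this, all $q_k$ coincide, and $a_{f_k}/a_{g_k}=\pm a_{e_{k+1}}/a_{g_{k+1}}$ for all $k$. After scaling, the three rows are therefore real and supported on four columns. They are independent because $n\ge4$. So the restriction of $x$ to these columns is a multiple of a real vector, which contradicts Lemma \ref{LemOneRow}.

Hence $n=3$ and $(q_k)$ is a permutation of $(p_k)$. If $q_k=p_k$, then $s_{e_k}$ can only be paired with $s_{f_{k+1}}$, which requires $q_{k+1}=q_k$. If $q_k=p_{k+1}$, then $s_{f_k}$ can only be paired with $s_{e_{k-1}}$, which requires $q_{k-1}=q_k$. Both are impossible. So $q_k=p_{k+2}$ for all $k$, the graph is $K_{3,3}$, and $s_{e_k}=s_{f_{k+2}}$. The last equality says that the $2\times2$ pattern complementary to $g_{k+1}$ has collinear terms. Thus the two perfect matchings of $G$ which contain $g_{k+1}$ have collinear terms. Scale so that $M_0=\{g_1,g_2,g_3\}$ has term $1$. Then all terms are real except those of $\{e_1,e_2,e_3\}$ and $\{f_1,f_2,f_3\}$, and the lemma is proved in this case.

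\emph{Step 2. A binomial equation.} We may now assume that Case 1 holds for all triples of rows, if there are any. Then $e(v,v')$ does not depend on $v'$. The number $\lambda$ in Lemma \ref{LemTwoRows} is then determined up to sign by either of its two rows. So there is a single $\lambda$, continuous on $Z$, such that $\im(\lambda t_e)$ takes the values $0,1,-1$ at every row. At a column these values sum to zero and do not all vanish, so they are also $0,1,-1$. The edges with values $0,1,-1$ therefore form perfect matchings $M_0,M_+,M_-$, which are constant on $Z$. Scale so that $\tau(M_0)=1$.

Every tangent vector $\delta$ to $Z$ satisfies $\sum_{M_+}\delta_e=\sum_{M_-}\delta_e$. So for some $b>0$ the set $Z$ is a hypersurface in
\[
\mathcal{B}=\big\{w\in\R_{>0}^E:\ w^{M_+}=b\,w^{M_-}\big\}.
\]
Let $z_1,\dots,z_n$ be the weights on $M_0$ and let $w'$ be the other weights. The direction of $z_1$ is tangent to $\mathcal{B}$ but not to $Z$. So locally $Z$ is the graph of $z_1$ as a function of the remaining coordinates on $\mathcal{B}$.

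Fix $w'$ in the domain of this function and write $F=P+z_1Q$, with $P,Q\in\C[z_2,\dots,z_n]$. Then $P/Q$ is real on an open subset of $\R^{n-1}$. Hence $F\overline{Q}=\overline{F}Q$ in $\C[z]$, where the bar conjugates coefficients. The polynomial $F$ is irreducible in $\C[z]$. Indeed, it has degree one in each variable, so two nonconstant factors would involve disjoint sets of variables. At a point of $Z$ one of them would vanish, and so would the derivatives of $F$ in the variables of the other, contrary to Lemma \ref{LemOneRow}. Since $F$ does not divide $Q$, it divides $\overline{F}$. The coefficient of $z_1\cdots z_n$ is $1$, so $F=\overline{F}$.

Thus $\im F$ vanishes on an open subset of $\mathcal{B}$. Two distinct monomials $w^M$ are proportional on $\mathcal{B}$ only if they are $w^{M_+}$ and $w^{M_-}$. By the linear independence of exponentials, all other terms are real.
\end{proof}

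We call a perfect matching \emph{real} if it is different from $M_+$ and $M_-$.

\begin{lem}\label{LemSigns}
Both $M_0\cup M_+$ and $M_0\cup M_-$ are Hamiltonian cycles, and $\tau(M)=-1$ for every real matching $M\neq M_0$.
\end{lem}

\begin{proof}
If $M_0\cup M_+$ had several cycles, then switching $M_0$ along any one of them would give a real matching. By (\ref{Square}), $\tau(M_+)$ would be real. The same applies to $M_-$.

The equation $\im F=0$ has the form $w^{M_+}=b\,w^{M_-}$ with $b>0$. For $g\in M_0$, let $\mathcal{B}_g$ be the set of its solutions with $w_g=0$ and all other weights positive. We claim that the real function $F$ does not take both signs on $\mathcal{B}_g$. Solve the equation for one weight on $M_+$ and use the other weights as coordinates. Then $F$ is a Laurent polynomial in which the exponents of each coordinate lie in an interval of length two. If it took both signs, then by moving one coordinate at a time between two generic points we would find a coordinate line along which it changes sign. On that line it would have a simple zero. The differential of $\im F$ does not vanish on $\mathcal{B}_g$, so this would be a regular zero of $G-g$. This proves the claim.

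Let $M$ be a real matching with $g\notin M$. Give weight $1$ to the edges of $M$ and weight $\varepsilon$ to the other edges of $G-g$. Both $M_+$ and $M_-$ have an edge outside $M$, so we can reach $\mathcal{B}_g$ by decreasing one such weight. At this point $F=\tau(M)+O(\varepsilon)$. Hence all real matchings which avoid $g$ have the same term.

Any two edges $g,g'\in M_0$ are avoided by a common real matching. If $M_+\cup M_-$ has several cycles, switch $M_+$ along one of them. This always applies when $n=2$, by the first paragraph. Otherwise $n\ge3$ and $M_+\cup M_-$ is a Hamiltonian cycle, and a third edge of $M_0$ extends to a perfect matching by edges of this cycle. It follows that all real matchings other than $M_0$ have the same term $\sigma\in\{1,-1\}$.

Suppose that $\sigma=1$. Then $F\ge0$ on $\mathcal{B}_g$. By continuity, the sum in (\ref{DefF}) over the matchings disjoint from $M_0$ is nonnegative whenever $\im F=0$. All the other summands are positive, so $G$ has no zero. Therefore $\sigma=-1$.
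\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMinor}]
View the edges of $M_-$ as chords of the Hamiltonian cycle $H=M_0\cup M_+$. Call a nonempty set $S$ of chords \emph{alternating} if its endpoints alternate between rows and columns along $H$. These are exactly the nonempty sets which can be completed to a perfect matching by edges of $H$, and the completion $M_S$ is unique. A single chord $e$ is alternating, and $\tau(M_{\{e\}})=-1$ by Lemma \ref{LemSigns}. The set $M_-$ is alternating as well. Let $S$ be an alternating set of least size $k\ge2$.

Suppose that $k=2$ and $S=\{e,f\}$. The four endpoints cut $H$ into four arcs of odd length, and $e,f$ join the ends of two opposite arcs. These two arcs begin and end with edges of the same matching $M_*\in\{M_0,M_+\}$. With the chords they form two disjoint $M_*$-alternating cycles. By (\ref{Square}),
\[
\tau(M_S)\,\tau(M_*)=\tau(M_{\{e\}})\,\tau(M_{\{f\}})=1.
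\]
By Lemma \ref{LemSigns}, $M_*\neq M_0$. So $\tau(M_S)$ is not real, which gives $M_S=M_-$ and $n=2$. Put $M_0$ on the diagonal and scale its phases to $1$. Each off-diagonal entry has one edge from $M_+$ and one from $M_-$, and the two matchings which mix these have term $-1$. Scaling one off-diagonal phase to $1$ while keeping the diagonal fixed, we obtain $\Ob_3$.

Suppose that $k\ge3$. In $H\cup S$, bicontract each arc between consecutive endpoints to a single edge. This gives a cubic pattern $G_S$ of order $k$. It has no parallel edges, since removing a chord with consecutive endpoints from $S$ would leave a smaller alternating set. By the choice of $S$, each chord lies in exactly two perfect matchings of $G_S$.

Delete the two endpoints of a chord from $G_S$. The remaining graph has $3k-5$ edges, minimum degree at least two, and exactly two perfect matchings. If it had several diagonal blocks, the first or the last would be a single edge, and there would be a vertex of degree one. So it is fully indecomposable, and its edges are covered by its two perfect matchings. Hence $3k-5\le2(k-1)$. Thus $k=3$ and $G_S$ is $K_{3,3}$.

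In a $3\times3$ determinant, the product of the three even terms is minus the product of the three odd terms. In $G_S$ the matchings $M_0,M_+,M_S$ are pairwise disjoint, so they form one parity class. Therefore
\[
\tau(M_0)\,\tau(M_+)\,\tau(M_S)=-\prod_{e\in S}\tau(M_{\{e\}})=1.
\]
Again $\tau(M_S)$ is not real, so $M_S=M_-$ and $n=3$. Put $M_0$ on the diagonal with phases $1$. The three transpositions have term $-1$, so the matrix of phases is Hermitian. Conjugating by a diagonal unitary matrix, we obtain $\Ob_4$.
\end{proof}

\subsection{Proof of Proposition \ref{PropReal}}\label{ProofReal}

If $C$ is balanced then, after scaling, we can choose positive weights so that the entries of each row sum to zero over $C$. So $G$ is singular.

Now let $G$ be fully indecomposable and singular, with no regular zero. We first find a zero with nonzero differential. Expand the nonzero multiaffine polynomial $F$ around any zero $w^0$ in the variables $\xi=w-w^0$, and let $\prod_{e\in S}\xi_e$ be a monomial of least degree which appears. On the coordinate subspace $\R^S$, the polynomial is a nonzero multiple of this monomial. Set one of the coordinates in $S$ to zero and make the others small and nonzero. This gives the required zero $w$.

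Let $R$ be the support of $y$. Changing the weights in rows outside $R$ preserves $y^TA=0$, and a small change keeps the differential nonzero. We may therefore assume that these weights are generic, in the following sense: a subdeterminant of $A$ whose rows lie outside $R$ is nonzero whenever the corresponding subgraph has a perfect matching.

We claim that at every row $v$ the numbers $a_ex_{\cl(e)}$, $e\in E(v)$, are collinear. For $v\in R$ this follows from (\ref{DefT}), because the zero is not regular. Suppose that it fails for some $v\notin R$. Since $y_v=0$, there is a vector $z$ such that $Az$ is the $v$-th coordinate vector. For small $\zeta\in\C$, the vector $x+\zeta z$ is annihilated by all rows other than $v$. The numbers at $v$ span $\C$ over $\R$, so a small change of the weights at $v$ makes this row annihilate it too. We obtain a zero of rank $n-1$ with null vectors $y$ and $x+\zeta z$. It is not regular, so the numbers
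\[
w_e\,a_e\,y_{\rw(e)}\,(x+\zeta z)_{\cl(e)},\qquad \rw(e)\in R,
\]
are collinear for all small $\zeta$. One of them is nonzero at $\zeta=0$. The ratio of any other to this one is a real-valued holomorphic function of $\zeta$, hence constant. So $z$ agrees with a multiple of $x$ on $N(R)$. Subtracting this multiple, we may assume that $z$ vanishes on $N(R)$.

The support of $z$ is nonempty, and all its neighbours lie outside $R$. The corresponding columns of $A$ become dependent when row $v$ is removed. By genericity they cannot be matched to distinct rows other than $v$. By Hall's theorem, some nonempty subset $C'$ of them satisfies $|N(C')\setminus\{v\}|<|C'|$, and so $|N(C')|\le|C'|$. The set $C'$ is proper, since it misses $N(R)$. This contradicts full indecomposability and proves the claim.

Let $C$ be the support of $x$. Scale each column $p\in C$ by $x_p/|x_p|$. By the claim, we can then scale the rows so that all edges at $C$ are real. Since $Ax=0$, each row in $N(C)$ has edges of both signs to $C$. So $C$ is balanced. \qed

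\begin{proof}[Proof of Theorem \ref{MainResult}]
By Propositions \ref{PropMinor} and \ref{PropReal}, an obstruction or a balanced set produces a zero. Conversely, a singular fully indecomposable pattern either has a regular zero, and hence an obstruction as a minor, or has a balanced set.
\end{proof}

\subsection{On complex sign patterns and the four obstructions}\label{SignSection}

\begin{proof}[Proof of Corollary \ref{CorSign}]
The ratio of two terms of a complex sign pattern is a fourth root of unity, and this property passes to minors. It rules out $\Ob_1$, and it forces $\omega=\pm\ii$ in the other obstructions. Replacing $\omega$ by $\overline{\omega}$ does not change $\Ob_2$ when $\omega=\pm\ii$. In $\Ob_3$ and $\Ob_4$ it amounts to reversing the order of the rows and of the columns. The result now follows from Theorem \ref{MainResult}.
\end{proof}

We end by checking that each type of obstruction is needed. None of the four patterns has a vertex of degree less than three. By Lemma \ref{LemPersist}, it is therefore enough to see that deleting any edge leaves no regular zero. A pattern whose terms lie in a closed half-plane bounded by a line through the origin has no regular zero. This settles $\Ob_1$ and $\Ob_2$.

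The terms of $\Ob_3$ are $1,-1,-1,-\omega,-\overline{\omega}$. Deleting an off-diagonal edge removes one of the two non-real terms, so the others lie in such a half-plane. Deleting a diagonal edge leaves a product of two binomials which never vanish.

The terms of $\Ob_4$ are $1,\omega,\overline{\omega},-1,-1,-1$, and deleting any edge removes one of the first three. If $\re\omega\le0$, the remaining terms again lie in such a half-plane. If $\re\omega>0$, then deleting a diagonal edge leaves a pattern with a minor of type $\Ob_1$, with terms $\omega,\overline{\omega},-1$.

So the minimal patterns with a regular zero are exactly $\Ob_1$, $\Ob_2$, $\Ob_3$, and $\Ob_4$ with $\re\omega\le0$, up to equivalence. In particular, all three patterns in Corollary \ref{CorSign} are minimal.

\end{document}
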